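\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{{\rm lk}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Flag polytopes and preorders]
{Flag polytopes and the lattice point enumeration of preorder polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h$-vector of a preorder counts the lattice points of the associated polytope by the size of their support. For total preorders, Athanasiadis showed that it is the $h$-vector of a flag simplicial polytope. The same was conjectured for arbors by Chapoton and for all preorders by Athanasiadis and Chapoton. This paper settles both conjectures. The first is proven, for all preorders without an induced crown, by subdividing edges of the cross-polytope; no larger hereditary class of preorders can be realized by such subdivisions. The second is shown to fail in every size $n \ge 6$, because no flag sphere has gamma-vector $(1,6,9,1)$. An arbor whose $h$-polynomial has nonreal roots is also given.
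\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\tau$ be a preorder of size $n$, that is, a reflexive and transitive relation $\le$ on an $n$-element set $E$. The \emph{preorder polytope} $\qQ_\tau \subset \RR^E$, introduced by Athanasiadis and Chapoton~\cite{AC26}, is defined by $x_e \ge 0$ for $e \in E$ and
\[ \sum_{e \in I} x_e \le \# I \]
for all order ideals $I$ of $\tau$. Let $h_i(\tau)$ be the number of lattice points of $\qQ_\tau$ with exactly $i$ nonzero coordinates. We call $h(\tau) = (h_i(\tau))_{0 \le i \le n}$ the \emph{$h$-vector} and $h(\tau,t) = \sum_i h_i(\tau) t^i$ the \emph{$h$-polynomial} of $\tau$.

An \emph{arbor}~\cite{Cha25} is a rooted tree whose vertices are the blocks of a partition of $E$. It is viewed as a preorder by setting $a \le b$ if the block of $a$ is a descendant of, or equal to, the block of $b$. Arbors which are paths correspond to integer compositions. The main theorem of Athanasiadis~\cite[Theorem~1.2]{Ath26} states that, for compositions, $h(\tau,t)$ is $\gamma$-positive and the following conjecture holds. The conjecture was proposed for arbors in~\cite{Cha25} and in general in \cite[Conjecture~5.1(d)]{AC26}.

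\begin{conjecture}[\cite{AC26,Cha25}] \label{conj:flag}
For every preorder $\tau$ of size $n$, the vector $h(\tau)$ is the $h$-vector of an $n$-dimensional flag simplicial polytope.
\end{conjecture}

The weaker conjectures which accompany it in~\cite{AC26} have recently been proven. After work on special arbors~\cite{AXY26,Me26}, Zhong~\cite{Zh26} and Thawinrak~\cite{Th26} showed that
\begin{equation} \label{eq:gamma}
h(\tau,t) = \sum_{i=0}^{\lfloor n/2 \rfloor} \gamma_i(\tau)\, t^i (1+t)^{n-2i}
\end{equation}
with $\gamma_i(\tau) \ge 0$ for every $\tau$. Thawinrak also showed that $\gamma(\tau,t) := \sum_i \gamma_i(\tau) t^i$ is the $f$-polynomial of a simplicial complex and deduced from the $g$-theorem that $h(\tau)$ is the $h$-vector of a simplicial polytope. That argument gives no control on flagness. As far as we know, Conjecture~\ref{conj:flag} has remained open even for arbors.

Our results are stated in terms of crowns. For $k \ge 3$, the \emph{crown} of size $2k$ is the poset on $a_1,\dots,a_k,b_1,\dots,b_k$ whose strict relations are $a_i < b_i$ and $a_i < b_{i+1}$, with indices modulo $k$. A preorder is \emph{crown-free} if none of its restrictions to subsets of $E$ is a crown. Arbors, posets of order dimension at most two and preorders of size at most five are crown-free. The first main result proves Chapoton's conjecture for arbors and extends \cite[Theorem~1.2]{Ath26} to this class.

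\begin{theorem} \label{thm:flag}
Let $\tau$ be a crown-free preorder of size $n$. Then $h(\tau)$ is the $h$-vector of a flag simplicial polytope, obtained from the $n$-dimensional cross-polytope by stellar subdivisions of edges. Moreover, $\gamma(\tau,t)$ is the $f$-polynomial of a flag simplicial complex.
\end{theorem}

The second main result disproves the general conjecture. Its smallest instance is the vector $(1,12,48,75,48,12,1)$.

\begin{theorem} \label{thm:counter}
Let $n \ge 6$ and let $\tau$ be the disjoint union of the crown of size six and $n-6$ isolated elements. Then $h(\tau)$ is not the $h$-vector of any flag homology sphere. Thus, Conjecture~\ref{conj:flag} holds for all preorders of size $n$ if and only if $n \le 5$.
\end{theorem}

Among classes of preorders closed under restriction, Theorem~\ref{thm:flag} is best possible.

\begin{theorem} \label{thm:char}
The following are equivalent for a preorder $\tau$.
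\begin{itemize}
\item[(i)] $\tau$ is crown-free.
\item[(ii)] For every restriction $\rho$ of $\tau$, $h(\rho)$ is the $h$-vector of a polytope obtained from a cross-polytope by stellar subdivisions of edges.
\item[(iii)] For every restriction $\rho$ of $\tau$, $\gamma(\rho,t)$ is the $f$-polynomial of a flag simplicial complex.
\end{itemize}
\end{theorem}

One may also hope to strengthen $\gamma$-positivity to real-rootedness \cite[Conjecture~5.3]{AC26}. This fails for general preorders, by examples of Patel (see \cite[Section~2]{Zh26}) and Thawinrak~\cite{Th26}. We show that it fails already for arbors.

\begin{theorem} \label{thm:roots}
There is an arbor of size $63$ whose $h$-polynomial has nonreal roots.
\end{theorem}

Theorems~\ref{thm:flag} and~\ref{thm:char} are proven in Sections~\ref{sec:polytope} and~\ref{sec:crowns}, respectively. Section~\ref{sec:spheres} derives Theorem~\ref{thm:counter} from a statement about flag spheres of arbitrary dimension (Theorem~\ref{thm:sphere}). Section~\ref{sec:roots} proves Theorem~\ref{thm:roots}. Two questions are not answered here: whether the $h$-vector of a crown of size at least eight can be that of a flag polytope, and whether $h(\tau,t)$ is real-rooted for every composition.

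In what follows, $f(\Delta,t) = \sum_{F \in \Delta} t^{\# F}$ is the $f$-polynomial of a simplicial complex $\Delta$ and $\lk(F) = \lk_\Delta(F)$ is the link of a face $F$. The complex is \emph{flag} if all cliques of its graph are faces. By a \emph{sphere} we mean a homology sphere: the link of every face $F$, including $\varnothing$, has the integral homology of a sphere of dimension $\dim \Delta - \# F$. If $\dim \Delta = d-1$, then $h(\Delta,t) = (1-t)^d f(\Delta,t/(1-t))$ is palindromic, and $\gamma(\Delta) = \gamma(\Delta,t) = \sum_i \gamma_i(\Delta) t^i$ is defined from it as in~\eqref{eq:gamma}, with $d$ in place of $n$. The number of vertices is $2d + \gamma_1(\Delta)$. The $\gamma$-polynomial is multiplicative under joins and unchanged by suspension. We refer to~\cite{Ga05} for background.

\section{Polytopality}
\label{sec:polytope}

This section constructs the polytopes of Theorem~\ref{thm:flag}. A pair $(S,T)$ of subsets of $E$ is \emph{matchable} if there is a bijection $\varphi: T \to S$ with $a \le \varphi(a)$ for all $a \in T$. We will use the following result, which for compositions is \cite[Proposition~2.2]{Ath26}.

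\begin{theorem}[{\cite[Theorem~1 and its proof]{Zh26}}; see also \cite{Th26}] \label{thm:pairs}
For every preorder $\tau$, the coefficient $\gamma_i(\tau)$ is the number of matchable pairs $(S,T)$ of disjoint $i$-element subsets of $E$.
\end{theorem}

Stellar subdivision of an edge $\varepsilon$ preserves flagness and polytopality and destroys no edge other than $\varepsilon$. It adds $t \gamma(\lk(\varepsilon))$ to the $\gamma$-polynomial of a sphere; see \cite[Section~2.4]{Ga05}.

Let $D$ be any totally ordered set of \emph{arcs}, meaning ordered pairs $(a,b)$ of distinct elements of $E$. We associate two flag complexes to $D$. For the first, start with the boundary complex of the cross-polytope with antipodal vertices $a^+, a^-$ for $a \in E$. Subdivide the edges $\{a^-,b^+\}$ for $(a,b) \in D$, in the given order, and call the result $\Delta_D$. For the second, call two arcs $(a,b')$ and $(a',b)$ of $D$ \emph{compatible} if they have no common endpoint and neither $(a,b)$ nor $(a',b')$ is an arc of $D$ which precedes both. Let $\Gamma_D$ be the complex of sets of pairwise compatible arcs.

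Aisbett and Volodin~\cite{AV20} proved that the $\gamma$-polynomial of every iterated edge subdivision of the boundary of a cross-polytope is the $f$-polynomial of a flag complex. The next statement identifies such a complex for $\Delta_D$.

\begin{proposition} \label{prop:D}
We have $\gamma(\Delta_D,t) = f(\Gamma_D,t)$ for every $D$.
\end{proposition}

\begin{proof}
We use induction on $\# D$; both sides equal $1$ for $D = \varnothing$. Let $(p,q)$ be the last arc and $D' = D \sm \{(p,q)\}$. Let $D''$ be the set of arcs compatible with $(p,q)$, considered on the ground set $E \sm \{p,q\}$. Thus, $D''$ consists of the arcs $(a,b)$ with $a, b \notin \{p,q\}$ which are preceded by neither $(a,q)$ nor $(p,b)$.

The deletion of $(p,q)$ from $\Gamma_D$ is $\Gamma_{D'}$. Its link is $\Gamma_{D''}$: if $(a,b) \in D$ precedes two arcs $(a,b'), (a',b) \in D''$, then it is preceded by neither $(a,q)$ nor $(p,b)$ and hence lies in $D''$. Therefore,
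\[ f(\Gamma_D,t) = f(\Gamma_{D'},t) + t f(\Gamma_{D''},t), \]
and it suffices to show that the link of $\sigma = \{p^-,q^+\}$ in $\Delta_{D'}$ is isomorphic to $\Delta_{D''}$.

We follow this link as the subdivisions are performed. Initially, it is the boundary of the cross-polytope on $E \sm \{p,q\}$. Subdividing an edge $\varepsilon \ne \sigma$ has no effect on the link unless $\varepsilon \cup \sigma$ is a face. If $\varepsilon \cup \sigma$ is a face and $\varepsilon \cap \sigma = \varnothing$, the link is subdivided at $\varepsilon$. If $\varepsilon \cup \sigma$ is a face and $\varepsilon$ meets $\sigma$, the vertex in $\varepsilon \sm \sigma$ is replaced in the link by the new vertex, and nothing else changes.

Hence arcs of the form $(q,b)$ or $(a,p)$ have no effect. Among the remaining arcs, $(p,b)$ only renames $b^+$ and $(a,q)$ only renames $a^-$. An arc $(a,b)$ with $a, b \notin \{p,q\}$ has an effect exactly when $a^-$ and $b^+$ are both still in the link (here we use flagness), that is, when $(a,b) \in D''$. It then subdivides the edge $\{a^-,b^+\}$ of the link. The final link is thus isomorphic to $\Delta_{D''}$.
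\end{proof}

Now let $D$ be the set of arcs $(a,b)$ with $a \le b$ in $\tau$. We call a total order on $D$ \emph{admissible} if
\begin{equation} \label{eq:adm}
(a,b) \text{ precedes both } (a,b') \text{ and } (a',b) \ \Longrightarrow \ a' \le b'.
\end{equation}

\begin{example}
Let $\tau$ be an arbor. List the elements of $E$ so that those of each block come after those of its proper descendants, and sort the arcs $(a,b)$ by the position of $b$, breaking ties arbitrarily. In the situation of~\eqref{eq:adm}, the elements $b$ and $b'$ lie above $a$, so they are comparable, and $b$ is listed first. Hence $a' \le b \le b'$ and the order is admissible.
\end{example}

\begin{lemma} \label{lem:adm}
If $\tau$ is crown-free, then $D$ has an admissible order.
\end{lemma}

\begin{proof}
Let $M$ be the $0/1$-matrix with rows and columns indexed by $E$ which has $1$ in position $(a,b)$ if and only if $a \le b$. We claim that $M$ is \emph{totally balanced}. This means that for no $k \ge 3$ are there rows $a_1,\dots,a_k$ and columns $b_1,\dots,b_k$ such that $a_i \le b_j$ exactly when $j \in \{i,i+1\}$ modulo $k$.

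Suppose there were. If $a_i \le a_j$, then $a_i \le b_j, b_{j+1}$, which forces $i=j$. Similarly, $b_i \le b_j$ forces $i=j$. Finally, $b_j \le a_i$ would give $a_{j-1}, a_j \le a_i$, which was just excluded. Thus, the $2k$ elements are distinct and form a crown, a contradiction.

By \cite{AF84,HKS85}, the rows and columns of a totally balanced matrix can be permuted so that $\left(\begin{smallmatrix} 1&1\\1&0 \end{smallmatrix}\right)$ is not a submatrix. The lexicographic order on the positions of the permuted matrix restricts to an admissible order on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Give $D$ an admissible order. By Proposition~\ref{prop:D}, it suffices to show that $f(\Gamma_D,t) = \gamma(\tau,t)$. The set $S$ of heads and the set $T$ of tails of a face of $\Gamma_D$ form a disjoint matchable pair. By Theorem~\ref{thm:pairs}, we need to check that every disjoint matchable pair $(S,T)$ comes from exactly one face.

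We use induction on $\# S$, the case $S = \varnothing$ being trivial. Let $(a,b)$ be the first arc from $T$ to $S$. A matching of $T$ with $S$ which avoids $(a,b)$ contains two arcs $(a,b')$ and $(a',b)$, and these are not compatible. Thus, every face giving $(S,T)$ contains $(a,b)$. By~\eqref{eq:adm}, these two arcs of a matching can be exchanged for $(a,b)$ and $(a',b')$, so $(S \sm \{b\}, T \sm \{a\})$ is matchable. By induction, this pair comes from a unique face. Since no arc from $T$ to $S$ precedes $(a,b)$, this arc is compatible with all arcs of that face. This completes the induction.
\end{proof}

\begin{remark}
The last argument is a form of the greedy algorithm of Hoffman, Kolen and Sakarovitch~\cite{HKS85}. Totally balanced matrices, or equivalently chordal bipartite graphs, were used to construct flag triangulations of other lattice polytopes by Ohsugi and Hibi~\cite{OH99} and by Ohsugi and Tsuchiya~\cite{OT20}.
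\end{remark}

\section{Crowns}
\label{sec:crowns}

This section proves Theorem~\ref{thm:char}. Let $I(G,t)$ be the polynomial which counts the independent sets of a graph $G$ by size. The $f$-polynomials of flag complexes are exactly the polynomials $I(G,t)$. For the path $P_m$ and the cycle $C_m$ on $m$ vertices, the substitution $t = -1/(4\cos^2\theta)$ gives the standard formulas
\begin{equation} \label{eq:PC}
I(P_m,t) = \frac{\sin ((m+2)\theta)}{(2\cos\theta)^{m+1} \sin\theta}, \qquad
I(C_m,t) = \frac{2\cos (m\theta)}{(2\cos\theta)^m}.
\end{equation}

The disjoint matchable pairs of the crown of size $2k$ correspond to the sets of vertices of its Hasse diagram $C_{2k}$ which have a perfect matching. This matching is unique, except that the full vertex set has two. Since $C_{2k}$ is its own line graph, Theorem~\ref{thm:pairs} shows that the $\gamma$-polynomial of the crown is
\begin{equation} \label{eq:crown}
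g_k(t) = I(C_{2k},t) - t^k = \frac{2\cos(2k\theta) - (-1)^k}{(2\cos\theta)^{2k}}.
\end{equation}
In particular, $g_3(t) = 1 + 6t + 9t^2 + t^3$.

The next proof counts degrees and triangles, as in the study of graphs with the same independence polynomial as a path or cycle~\cite{BBC19}.

\begin{proposition} \label{prop:crown}
For $k \ge 3$, there is no graph $G$ with $I(G,t) = g_k(t)$.
\end{proposition}

\begin{proof}
Suppose that $G$ is such a graph. Setting $\theta = 0$ and $\theta = \pi/6$ in~\eqref{eq:crown} shows that $-1/4$ and $-1/3$ are not roots of $g_k$. Since $I(G,t)$ is multiplicative over connected components, no component of $G$ is $K_3$ or $K_4$.

The coefficients of $t$ and $t^2$ show that $G$ has $2k$ vertices and $2k$ edges. Let $c$ be its number of triangles. Then $G$ has
\[ \binom{2k}{3} - 2k(2k-2) + \sum_v \binom{\deg v}{2} - c \]
independent triples. This is at most the corresponding number for $C_{2k}$, so $\sum_v \binom{\deg v}{2} - c \le 2k$. Equivalently,
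\begin{equation} \label{eq:charge}
\sum_v \frac{(\deg v - 1)(\deg v - 2)}{2} \le c.
\end{equation}

Every triangle has a vertex of degree at least three. Let each triangle share one unit equally among its vertices of degree at least three. Consider a vertex $v$ of degree $j \ge 3$. The triangles at $v$ correspond to the edges of the graph $N$ induced on its neighbors. An isolated edge of $N$ gives $v$ at most $1$ and any other edge gives at most $1/2$.

If $j=3$, then $N$ has at most two edges and $v$ receives at most $1$. If $j \ge 4$ and $N$ has $i$ isolated edges, then $v$ receives at most
\[ i + \frac12 \binom{j-2i}{2} \le \frac12 \binom{j}{2} \le \binom{j-1}{2}. \]
Receiving $\binom{j-1}{2}$ would require $j=4$ and $N = K_4$, but then $v$ receives only $2$. Thus, \eqref{eq:charge} forces all degrees to lie in $\{1,2,3\}$ and every vertex of degree three to receive exactly $1$.

Such a vertex either lies in a triangle whose other vertices have degree two, or its component is $K_4$ minus an edge. Therefore, every component of $G$ is a path, a cycle, $K_4$ minus an edge, or a path with a triangle attached to one or both ends.

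Apply the deletion recurrence for $I$ at a vertex of degree two in an attached triangle. For a component with $m$ vertices and one attached triangle, we get $I(P_{m-1},t) + tI(P_{m-3},t) = I(C_m,t)$. With two attached triangles we get $I(C_{m-1},t) + tI(C_{m-3},t)$, which vanishes at $t = -1/4$; this case is excluded. Hence $g_k$ is a product of polynomials $I(P_m,t)$ and $I(C_m,t)$ with $m \le 2k$ and copies of $1 + 4t + t^2$.

By~\eqref{eq:crown}, $g_k$ vanishes at $\theta_0 = \pi/(6k)$ if $k$ is even and at $\theta_0 = \pi/(3k)$ if $k$ is odd. None of the possible factors vanishes there. For paths, $(m+2)\theta_0 < \pi$ because $2k+2 < 3k$. For cycles, $m\theta_0 < \pi/2$ if $k$ is even, while $2m$ is not an odd multiple of $3k$ if $k$ is odd. The roots of $1 + 4t + t^2$ correspond to $\theta = \pi/12$ and $5\pi/12$, and neither equals $\theta_0$. This is a contradiction.
\end{proof}

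\begin{proof}[Proof of Theorem~\ref{thm:char}]
Restrictions of crown-free preorders are crown-free, so (i) implies (ii) by Theorem~\ref{thm:flag}. The theorem of Aisbett and Volodin shows that (ii) implies (iii), and Proposition~\ref{prop:crown} shows that (iii) implies (i).
\end{proof}

\begin{remark}
Nevo and Petersen~\cite{NP11} asked whether the $\gamma$-polynomial of every flag sphere is the $f$-polynomial of a flag complex. A positive answer would imply that Conjecture~\ref{conj:flag} fails for every crown. The next section treats the smallest crown unconditionally.
\end{remark}

\section{Flag spheres}
\label{sec:spheres}

Isolated elements do not affect $\gamma(\tau,t)$, by Theorem~\ref{thm:pairs}. Thus, in view of~\eqref{eq:crown} and Theorem~\ref{thm:flag}, the following statement implies Theorem~\ref{thm:counter}.

\begin{theorem} \label{thm:sphere}
No flag sphere, of any dimension, has $\gamma$-polynomial $1 + 6t + 9t^2 + t^3$.
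\end{theorem}

Labb\'e and Nevo~\cite{LN17} proved that every flag sphere with $\gamma_1 = \ell$ satisfies $\gamma_j = 0$ for $j > \ell$, $\gamma_\ell \in \{0,1\}$ and $\gamma_{\ell-1} \in \{0,1,2,\ell\}$. We only need the consequences
\begin{equation} \label{eq:LN}
\gamma_1 \le 1 \Rightarrow \gamma_2 = 0, \qquad
\gamma_1 \le 3 \Rightarrow \gamma_2 \ge 0, \qquad
\gamma_1 \le 4 \Rightarrow \gamma_3 \ge 0.
\end{equation}

Let $\Delta$ be a flag sphere of dimension $d-1$. All its links are induced subcomplexes and flag spheres. An \emph{antipode} of a vertex $v$ is another vertex not adjacent to $v$. Every face with $d-1$ vertices lies in exactly two facets. By flagness, this gives:
\begin{itemize}
\item[($*$)] for every face $F$ of $\lk(v)$ there is an antipode $u$ of $v$ with $F \cup \{u\} \in \Delta$.
\end{itemize}

An \emph{equator} of $\Delta$ (see~\cite{CN20,LN17}) is an induced subcomplex $\Theta$ which is a sphere of dimension $d-2$. Vertex links are examples. The set $A$ of vertices outside $\Theta$ has $m+2$ elements, where $m = \gamma_1(\Delta) - \gamma_1(\Theta)$. By Alexander duality, the induced subcomplex $\Delta_A$ has exactly two components, both acyclic. In particular, $m \ge 0$.

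A sphere has no proper subcomplex which is a sphere of the same dimension. Hence, if a component of $\Delta_A$ is a single vertex, then its link is $\Theta$. In particular, if $m=0$, then $\Delta$ is the suspension of $\Theta$.

The case $m=1$ of the next lemma is essentially the analysis of vertices with two antipodes in~\cite{LN17}. The main point is the case $m=2$.

\begin{lemma} \label{lem:equator}
Let $\Theta$ be an equator of a flag sphere $\Delta$ and suppose that $m = \gamma_1(\Delta) - \gamma_1(\Theta) \le 2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\gamma(\Delta) = \gamma(\Theta) + t \sum_{i=1}^m \gamma(\Theta_i)$ for some equators $\Theta_i$ of $\Theta$. If $m=1$, then $\Theta_1$ is the link of the unique edge of $\Delta_A$.
\item[(b)] $m=2$, $\gamma_2(\Delta) \le \gamma_2(\Theta) + 2\gamma_1(\Theta) - 3$ and
\[ \gamma(\Delta) = \gamma(\Theta) + t \left( \gamma(\Sigma_1) + \gamma(\Sigma_2) + \gamma(\Sigma_3) - \gamma(K) \right) \]
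for flag spheres with $\gamma_1(\Sigma_i) \le \gamma_1(\Theta)$ and $\gamma_1(K) \le \gamma_1(\Theta) - 2$.
\end{itemize}
\end{lemma}

\begin{proof}
By inclusion-exclusion, $f(\Theta,s) = \sum_{F \in \Delta_A} (-s)^{\# F} f(\lk(F),s)$. This gives the first of the identities
\begin{align*}
(1-t)\, h(\Theta,t) &= \sum_{F \in \Delta_A} (-t)^{\# F} h(\lk(F),t), \\
(t-1)\, h(\Theta,t) &= \sum_{F \in \Delta_A} (-1)^{\# F} h(\lk(F),t).
\end{align*}
The second follows on replacing $t$ by $1/t$ and using palindromicity. Subtract $t$ times the second identity from the first and divide by $1-t$. Since the components of $\Delta_A$ have at most three vertices, the result is equivalent to
\begin{equation} \label{eq:local}
\gamma(\Delta) = \gamma(\Theta) + t \sum_{F \in \Delta_A,\ \# F = 2} \gamma(\lk(F)) - t \sum_{F \in \Delta_A,\ \# F = 3} \gamma(\lk(F)).
\end{equation}
If $\Delta_A$ has no triangle, then it is a forest with $m$ edges. The links of these edges avoid $A$ and hence are equators of $\Theta$, so (a) holds.

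Otherwise, $m=2$ and $\Delta_A$ consists of a triangle $\{x,y,z\}$ and a vertex $v$, whose link is $\Theta$. By ($*$),
\begin{itemize}
\item[($**$)] the vertices of any face of $\Theta$ have a common neighbor in $\{x,y,z\}$.
\end{itemize}
Let $K = \lk(\{x,y,z\})$ and $\Sigma_x = \lk(\{y,z\})$. Let $X$ be the set of vertices of $\Theta$ adjacent to $y$ and $z$ but not to $x$. Define $\Sigma_y, \Sigma_z$ and $Y, Z$ similarly, and let $W$ be the set of vertices of $\Theta$ adjacent to exactly one of $x,y,z$. The vertex set of $\Theta$ is the disjoint union of $X, Y, Z, W$ and the vertex set of $K$.

In $\Sigma_x$, the link of $x$ is $K$ and the set of antipodes of $x$ is $X$. Thus $X$ is nonempty, and so are $Y$ and $Z$. Setting $a = \# X + \# Y + \# Z$ and $b = \# W$ and counting vertices, we get
\begin{equation} \label{eq:count}
\gamma_1(\Sigma_x) = \gamma_1(K) + \# X - 1, \qquad \gamma_1(K) = \gamma_1(\Theta) + 4 - a - b.
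\end{equation}
Equation~\eqref{eq:local} becomes
\begin{equation} \label{eq:triangle}
\gamma(\Delta) = \gamma(\Theta) + t \left( \gamma(\Sigma_x) + \gamma(\Sigma_y) + \gamma(\Sigma_z) - \gamma(K) \right),
\end{equation}
and hence $\gamma_2(\Delta) = \gamma_2(\Theta) + 2\gamma_1(\Theta) + 5 - a - 2b$.

We claim that for every facet $F$ of $K$, some vertex of $W$ is adjacent to all vertices of $F$. By ($*$), there are $p_x \in X$, $p_y \in Y$ and $p_z \in Z$ adjacent to all vertices of $F$. By ($**$), two of them are not adjacent, say $p_x$ and $p_y$. The link of $F \cup \{z\}$ is an induced cycle which contains the path $p_x, y, x, p_y$. It must have a further vertex, which is adjacent to neither $x$ nor $y$ and so lies in $W$. This proves the claim and shows that $b \ge 1$. We now distinguish three cases.

\smallskip
\emph{Case 1: $a + 2b \ge 8$.} Since $a \ge 3$, we have $a + b \ge 6$. Now \eqref{eq:count} gives $\gamma_1(K) \le \gamma_1(\Theta) - 2$ and $\gamma_1(\Sigma_x) = \gamma_1(\Theta) + 3 - \# Y - \# Z - b \le \gamma_1(\Theta)$, and similarly for $\Sigma_y$ and $\Sigma_z$. Hence (b) holds.

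\smallskip
\emph{Case 2: $a = 3$.} Then $\Sigma_x, \Sigma_y, \Sigma_z$ are suspensions of $K$. The nonadjacent vertices $p_x$ and $p_y$ found above are adjacent to all vertices of $K$. Together with $K$ they induce an equator $\Theta_1$ of $\Theta$ with $\gamma(\Theta_1) = \gamma(K)$. By~\eqref{eq:triangle}, (a) holds with $\Theta_2 = \Theta_1$.

\smallskip
\emph{Case 3: $a \in \{4,5\}$ and $b=1$.} Let $W = \{w\}$, with $w$ adjacent to $x$, say. By the claim, $w$ is adjacent to all vertices of $K$. By ($**$), it has no neighbor in $X$. Hence $w$, $X$ and the vertices of $K$ induce an equator $\Theta_1$ of $\Theta$ isomorphic to $\Sigma_x$.

We show next that no $q \in Y$ is adjacent to any $r \in Z$. In both $\lk(y)$ and $\lk(z)$, the set of antipodes of $x$ is $X$. By ($*$), each of $q$ and $r$ has a neighbor in $X$. Since $a \le 5$, one of $X, Y, Z$ is a singleton. If $X$ is, then $q$ and $r$ have a common neighbor in $X$. If $Z = \{r\}$, then $r$ is the only antipode of $z$ in $\lk(y)$, so $r$ is adjacent to all of $X$ by ($*$). Again $q$ and $r$ have a common neighbor in $X$. The case $Y = \{q\}$ is symmetric. Thus, an edge $\{q,r\}$ would lie in a triangle violating ($**$).

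Consequently, the subcomplex $\Theta_2$ induced by $Y$, $Z$ and the vertices of $K$ is the union of the deletions $\Sigma_y - y$ and $\Sigma_z - z$. These are homology balls which meet in their common boundary $K$. By the Mayer--Vietoris sequence, $\Theta_2$ is a sphere, and hence an equator of $\Theta$. Moreover,
\[ f(\Theta_2,s) = f(\Sigma_y,s) + f(\Sigma_z,s) - (1+2s) f(K,s), \]
so $\gamma(\Theta_2) = \gamma(\Sigma_y) + \gamma(\Sigma_z) - \gamma(K)$. By~\eqref{eq:triangle}, (a) holds.
\end{proof}

For the rest of this section we write $g = 1 + 6t + 9t^2 + t^3$. This polynomial has no rational root, so it is not divisible by $1+t$, $1+2t$ or $1+3t$. We will repeatedly use the fact that an equator with the same $\gamma_1$ as the ambient sphere has the same $\gamma$-polynomial.

\begin{lemma} \label{lem:links}
Let $\Lambda$ be an equator of a flag sphere $\Delta$ with $\gamma(\Delta) = g$.
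\begin{itemize}
\item[(i)] If $\gamma_1(\Lambda) = 5$, then $\gamma_2(\Lambda) \ge 7$.
\item[(ii)] If $\gamma_1(\Lambda) = 4$, then $\gamma_2(\Lambda) \ge 4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:equator}, $g = \gamma(\Lambda) + t\gamma(\Theta)$ for an equator $\Theta$ of $\Lambda$. With $m = 5 - \gamma_1(\Theta)$, this gives
\[ \gamma_2(\Lambda) = 4 + m, \qquad \gamma_3(\Lambda) + \gamma_2(\Theta) = 1. \]
We need to exclude $m \le 2$. If $m=0$, then $g = (1+t)\gamma(\Theta)$, which is impossible. For $m = 1, 2$ we apply Lemma~\ref{lem:equator} to $\Lambda$ and $\Theta$.

Suppose that $m=1$, so that $g = (1+t)\gamma(\Theta) + t\gamma(\Theta_1)$. Since $1+2t$ does not divide $g$, we have $\gamma_1(\Theta_1) \le 3$. Hence $\gamma_2(\Theta) = 5 - \gamma_1(\Theta_1) \ge 2$. By~\eqref{eq:LN}, this contradicts $\gamma_3(\Theta) + \gamma_2(\Theta) + \gamma_2(\Theta_1) = 1$.

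Suppose that $m=2$, so that $\gamma_1(\Theta) = 3$ and $\gamma_2(\Lambda) = 6$. In case (b) of Lemma~\ref{lem:equator} we get $\gamma_2(\Theta) \ge 3$. By~\eqref{eq:LN},
\[ \gamma_3(\Lambda) = \gamma_3(\Theta) + \sum_{i=1}^3 \gamma_2(\Sigma_i) - \gamma_2(K) \ge 0, \]
which contradicts $\gamma_3(\Lambda) + \gamma_2(\Theta) = 1$. In case (a) we get
\begin{align*}
6 &= \gamma_2(\Theta) + \gamma_1(\Theta_1) + \gamma_1(\Theta_2), \\
1 &= \gamma_3(\Theta) + \gamma_2(\Theta) + \gamma_2(\Theta_1) + \gamma_2(\Theta_2),
\end{align*}
with all terms nonnegative. If $\gamma_2(\Theta) = 0$, then $\gamma_1(\Theta_1) = \gamma_1(\Theta_2) = 3$ and $g = (1+3t)\gamma(\Theta)$, which is impossible. If $\gamma_2(\Theta) = 1$, then $\gamma_1(\Theta_i) = 3$ for some $i$. Hence $\gamma_2(\Theta_i) = 1$, which contradicts the second equation.

(ii) Apply Lemma~\ref{lem:equator} to $\Delta$ and $\Lambda$. In case (b) we get $9 \le \gamma_2(\Lambda) + 5$, as required. In case (a) we have $g = \gamma(\Lambda) + t\gamma(\Theta_1) + t\gamma(\Theta_2)$ for equators $\Theta_1, \Theta_2$ of $\Lambda$. With $m_i = 4 - \gamma_1(\Theta_i)$, this gives
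\begin{equation} \label{eq:two}
\gamma_2(\Lambda) = 1 + m_1 + m_2, \qquad \gamma_2(\Theta_1) + \gamma_2(\Theta_2) = 1 - \gamma_3(\Lambda) \le 1.
\end{equation}
Assume that $m_1 + m_2 \le 2$. If $m_1 = m_2 = 0$, then $1+2t$ divides $g$. If $m_1 = 0 < m_2$, then $\gamma_2(\Theta_1) = \gamma_2(\Lambda) \ge 2$ and $\gamma_2(\Theta_2) \ge 0$, contrary to~\eqref{eq:two}. By symmetry, we are left with $m_1 = m_2 = 1$ and $\gamma_2(\Lambda) = 3$. By \eqref{eq:LN} and~\eqref{eq:two}, we may assume that $\gamma_2(\Theta_2) = 0$.

The vertices of $\Lambda$ outside $\Theta_2$ form an edge $\varepsilon$ and a vertex whose link is $\Theta_2$. We have $\gamma(\Lambda) = \gamma(\Theta_2) + t\gamma(N)$, where $N = \lk_\Lambda(\varepsilon)$ is an equator of $\Theta_2$. Thus $\gamma_1(N) = 3 = \gamma_1(\Theta_2)$, and $\Theta_2$ is the suspension of $N$. All five vertices of $\Lambda$ outside $N$ are therefore adjacent to all vertices of $N$. Hence $\Lambda = C \ast N$, where $C$ is the link of a facet of $N$ and so is a pentagon. In particular, $\gamma(\Lambda) = (1+t)\gamma(N)$ and $\gamma(\Theta_2) = \gamma(N)$.

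The equator $\Theta_1$ is a join $C' \ast N'$ of induced subcomplexes of $C$ and $N$. Both factors are links in $\Theta_1$, hence spheres. Comparing dimensions, we find that $C' = C$ or $N' = N$. If $C' = C$, then $\gamma_1(N') = 2$ and $\gamma_2(\Theta_1) = 2 + \gamma_2(N') \ge 2$, contrary to~\eqref{eq:two}. If $N' = N$, then $\Theta_1$ is the suspension of $N$ and $g = (1+3t)\gamma(N)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Suppose that $\Delta$ is a flag sphere with $\gamma(\Delta) = g$, of least possible dimension $d-1$. Then $d \ge 6$, since $g$ has degree three. By minimality, $\gamma_1(\lk(v)) \le 5$ for every vertex $v$. Lemma~\ref{lem:links} and~\eqref{eq:LN} now give
\begin{equation} \label{eq:key}
\gamma_2(\lk(v)) \ge \frac72 \left( \gamma_1(\lk(v)) - 3 \right).
\end{equation}

We have $f(\Delta,s) = (1+2s)^d g(u)$, where $u = s(1+s)/(1+2s)^2$. The derivative of $f(\Delta,s)$ equals $\sum_v f(\lk(v),s)$. Since $du/ds = (1+2s)^{-3}$ and $1-4u = (1+2s)^{-2}$, it follows that
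\[ \sum_v \gamma(\lk(v)) = 2d\, g + (1-4t)\, g' = (2d+6) + (12d-6)\,t + (18d-69)\,t^2 + \cdots. \]
Summing~\eqref{eq:key} over all vertices, we get
\[ 18d - 69 \ge \frac72 \left( 12d - 6 - 3(2d+6) \right) = 21d - 84. \]
Hence $d \le 5$, a contradiction.
\end{proof}

\section{Real-rootedness}
\label{sec:roots}

This section proves Theorem~\ref{thm:roots}. We first recall how to compute the $\gamma$-polynomial of an arbor $\tau$; see \cite[Section~3]{Zh26}. By Hall's theorem, a pair $(S,T)$ with $\# S = \# T$ is matchable if and only if every subtree, consisting of a block and all its descendants, contains at least as many elements of $T$ as of $S$.

For a subtree $\rho$, let $G_\rho$ be the sum of $u^{\# T - \# S} t^{\# S}$ over all pairs $(S,T)$ of disjoint subsets of its ground set which satisfy these inequalities for all subtrees of $\rho$. If the root of $\rho$ has $r$ elements and $\rho_1,\dots,\rho_j$ are the subtrees attached to it, then $G_\rho$ is obtained from
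\[ (u + 1 + t/u)^r \, G_{\rho_1} \cdots G_{\rho_j} \]
by discarding the negative powers of $u$. By Theorem~\ref{thm:pairs}, $\gamma(\tau,t)$ is the coefficient of $u^0$ in $G_\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let the root of $\tau$ have two elements and let all other blocks be singletons. Attach to the root one vertex carrying $20$ leaves and $20$ vertices carrying one leaf each. The size of $\tau$ is $2 + 21 + 40 = 63$.

Set $s = 1+t$. A leaf has $G_\rho = 1+u$. The first subtree attached to the root contributes
\begin{multline*}
(1+u)^{21} + t\, \frac{(1+u)^{20} - 1}{u} \\
= (1+20t) + (21+190t)u + (210+1140t)u^2 + \cdots,
\end{multline*}
and the other twenty together contribute
\[ (s + 2u + u^2)^{20} = s^{18} \left( s^2 + 40 s u + (20s + 760) u^2 + \cdots \right). \]
If $c_i$ is the coefficient of $u^i$ in the product of these two polynomials, then $\gamma(\tau,t) = (1+2t)c_0 + 2t c_1 + t^2 c_2$. Expanding, we find that $\gamma(\tau,t) = (1+t)^{18} q(t)$, where
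\[ q(t) = 1 + 146t + 4059t^2 + 28124t^3 + 10910t^4 + 1140t^5. \]

A real-rooted polynomial $q$ satisfies $(q')^2 \ge q q''$ on $\RR$. However,
\[ q(-5) = -158504, \qquad q'(-5) = 176356, \qquad q''(-5) = -412602, \]
so that $q'(-5)^2 < 4 \cdot 10^{10} < q(-5)\, q''(-5)$. Thus, $q$ has a nonreal root $\xi$. The solutions of $t = \xi(1+t)^2$ are nonreal, and by~\eqref{eq:gamma} they are roots of $h(\tau,t)$.
\end{proof}

\begin{remark}
If $20$ is replaced by $N$ in this construction, the same computation shows that $\gamma(\tau,t) / \left( \binom{N}{3} (1+t)^{N-2} \right)$ is a polynomial of degree five which tends to $t^3 (t^2 + 8t + 19)$ as $N \to \infty$. Hence the $h$-polynomial has nonreal roots for all large $N$. By Theorem~\ref{thm:flag}, all these polynomials are $h$-polynomials of flag simplicial polytopes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV20}
N.~Aisbett and V.~Volodin,
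\emph{Geometric realization of $\gamma$-vectors of subdivided cross polytopes},
Electron. J. Combin. {\bf 27} (2020); see also arXiv:1210.0398.

\bibitem{AF84}
R.P.~Anstee and M.~Farber,
\emph{Characterizations of totally balanced matrices},
J. Algorithms {\bf 5} (1984), 215--230.

\bibitem{Ath26}
C.A.~Athanasiadis,
\emph{Lattice point enumeration of polytopes associated to integer compositions},
arXiv preprint, October 2025 (version of January 24, 2026).

\bibitem{AC26}
C.A.~Athanasiadis and F.~Chapoton,
\emph{Polytopes and posets associated to preorders},
arXiv:2605.26916.

\bibitem{AXY26}
C.A.~Athanasiadis, Q.~Xiao and X.~Yan,
\emph{Lattice point enumeration of some arbor polytopes},
arXiv:2603.11654.

\bibitem{BBC19}
I.~Beaton, J.I.~Brown and B.~Cameron,
\emph{Independence equivalence classes of paths and cycles},
Australas. J. Combin. {\bf 75} (2019), 127--145.

\bibitem{Cha25}
F.~Chapoton,
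\emph{On posets and polytopes attached to arbors},
arXiv preprint, 2025.

\bibitem{CN20}
M.~Chudnovsky and E.~Nevo,
\emph{Induced equators in flag spheres},
J. Combin. Theory Ser. A {\bf 176} (2020), 105283.

\bibitem{Ga05}
\'S.R.~Gal,
\emph{Real root conjecture fails for five- and higher-dimensional spheres},
Discrete Comput. Geom. {\bf 34} (2005), 269--284.

\bibitem{HKS85}
A.J.~Hoffman, A.W.J.~Kolen and M.~Sakarovitch,
\emph{Totally-balanced and greedy matrices},
SIAM J. Algebraic Discrete Methods {\bf 6} (1985), 721--730.

\bibitem{LN17}
J.-P.~Labb\'e and E.~Nevo,
\emph{Bounds for entries of $\gamma$-vectors of flag homology spheres},
SIAM J. Discrete Math. {\bf 31} (2017), 2064--2078.

\bibitem{Me26}
K.~Menon,
\emph{Gamma-positivity for octopuses: a bijective proof},
arXiv:2608.13247.

\bibitem{NP11}
E.~Nevo and T.K.~Petersen,
\emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities},
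Discrete Comput. Geom. {\bf 45} (2011), 503--521.

\bibitem{OH99}
H.~Ohsugi and T.~Hibi,
\emph{Koszul bipartite graphs},
Adv. in Appl. Math. {\bf 22} (1999), 25--28.

\bibitem{OT20}
H.~Ohsugi and A.~Tsuchiya,
\emph{Reflexive polytopes arising from bipartite graphs with $\gamma$-positivity associated to interior polynomials},
Selecta Math. (N.S.) {\bf 26} (2020); arXiv:1810.12258.

\bibitem{Th26}
W.~Thawinrak,
\emph{On support enumerators of polymatroids},
arXiv:2611.35499.

\bibitem{Zh26}
Y.~Zhong,
\emph{Gamma-positivity of support enumerators of preorders},
arXiv:2611.16858.

\end{thebibliography}

\end{document}
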